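\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\spr}[2]{\langle #1 , #2 \rangle}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1.}}
\numberwithin{equation}{section}

\begin{document}
\title[Breakdown of small solutions and the sharp threshold]{Breakdown of small solutions and the sharp threshold for global existence for the Blackstock--Crighton--Westervelt equation}
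\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Blackstock--Crighton--Westervelt equation of nonlinear acoustics in three space dimensions, including the Westervelt equation as a special case, and ask how small the initial data have to be for global existence when the diffusivity of sound $b$ is small.

We construct converging waves of the inviscid equation which are initially arbitrarily small in any given Sobolev norm and reach an amplitude of order one without forming a shock. From these we obtain smooth, compactly supported data of size $O(1/|\log b|)$ for which the viscous equation on $\R^3$ breaks down in finite time. Breakdown also occurs in every smooth bounded domain, for data of this size in $C^2\times C^1$.

Conversely, we prove global existence on $\R^3$, without symmetry, for data below a small multiple of $1/|\log b|$ in a Sobolev norm with angular derivatives. The threshold in this norm therefore has the exact order $1/|\log b|$.
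\end{abstract}

\maketitle

\section{Introduction}
Applications of focused ultrasound such as lithotripsy and thermotherapy rely on sound waves which converge in a weakly absorbing medium. The standard model for such waves is the Westervelt equation
\begin{equation}\label{W}
(1+2\sigma\psi_t)\psi_{tt}-c^2\Delta\psi-b\Delta\psi_t=0
\end{equation}
for the acoustic velocity potential $\psi$. Here $c>0$ is the speed of sound, $b>0$ is the diffusivity of sound, and $\sigma>0$ measures the nonlinearity. The sign in front of $\sigma$ is a convention, since $\psi$ may be replaced by $-\psi$. Retaining the thermal diffusivity $a$ leads to the Blackstock--Crighton--Westervelt equation
\begin{equation}\label{BCW}
(a\Delta-\partial_t)\left(\psi_{tt}-c^2\Delta\psi-b\Delta\psi_t\right)=\sigma(\psi_t^2)_{tt},
\end{equation}
which Brunnhuber and Kaltenbacher \cite{BK} obtained from the models in \cite{Crighton}. Both equations degenerate where the leading coefficient $1+2\sigma\psi_t$ vanishes.

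For fixed $b>0$, sufficiently small solutions are global. This was proved for \eqref{W} in \cite{KL} and for \eqref{BCW} in \cite{BK}, and it has since been extended to other nonlinearities, domains and norms (see, e.g., \cite{BW}, \cite{Brunnhuber}, \cite{BM} and \cite{CIP}). In these results the nonlinearity is absorbed by the damping, so the admissible size of the data depends on $b$. The quantitative versions known to us, \cite{DR} and \cite{JS}, concern related second order equations and require the data to be bounded by a power of $b$. Estimates which are uniform in $b$ are available on bounded time intervals \cite{KN}.

Since $b$ is very small in practice, one would like to know whether a restriction in terms of $b$ is needed at all, and if so, which one. The inviscid theory does not decide this. For $b=0$, localized solutions of size $\eps$ develop shocks after a time of order $\exp(C/\eps)$ (see \cite{John81}, \cite{John85} and, for the Euler equations, \cite{KWYY}). However, $\psi_t$ is still small when this happens, and one expects any positive diffusivity to smooth out such a shock. The known mechanisms which produce large amplitudes, namely self-similar converging shocks \cite{JLS} and implosions \cite{MRRS}, start from large data.

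We study the problem
\begin{equation}\label{IBVP}
\begin{cases}
(a\Delta-\partial_t)\left(\psi_{tt}-c^2\Delta\psi-b\Delta\psi_t\right)=\sigma(\psi_t^2)_{tt}&\text{in }(0,T)\times\Om,\\
(\psi,\psi_t,\psi_{tt})=(\psi_0,\psi_1,\psi_2)&\text{at }t=0,\\
\psi=\Delta\psi=0&\text{on }(0,T)\times\partial\Om,
\end{cases}
\end{equation}
where $\Om$ is either $\R^3$ or a bounded domain in $\R^3$ with smooth boundary. We keep $c$ and $\sigma$ fixed and assume throughout that
\begin{equation}\label{ass}
b>0,\qquad 0\le a\le 3b,\qquad (1+2\sigma\psi_1)\psi_2=c^2\Delta\psi_0+b\Delta\psi_1 .
\end{equation}
The bound on $a$ holds for every fluid with Prandtl number at least $1/4$. The last condition is the consistency condition of \cite{KT}. It determines $\psi_2$, and for $a=0$ it reduces \eqref{BCW} to \eqref{W}.

Our main result, Theorem \ref{thm:break}, is that no smallness condition independent of $b$ gives global existence. For any $k$ and any small $\eps$ there are data in $C_c^\infty(\R^3)$, with $\nabla\psi_0$ and $\psi_1$ of size $\eps$ in $H^k$, for which the solution breaks down in finite time whenever $b\le\exp(-C/\eps)$. In a bounded domain the same holds with data of size $\eps$ in $C^2\times C^1$. Theorem \ref{thm:global} is the matching global existence result on $\R^3$. Together they show that, in a norm which reduces to the $H^k$ norm for radial data, the radius $\eps_k(a,b)$ of the largest ball of data with global solutions satisfies
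\begin{equation}\label{threshold}
\frac{1}{C\log(1/b)}\le\eps_k(a,b)\le\frac{C}{\log(1/b)}\qquad\text{for small }b.
\end{equation}

Linear focusing cannot explain the breakdown on $\R^3$, since the linear wave with the same data stays of size $\eps$ for all times. Our data describe a weak and smooth spherical pulse at a distance $\exp(C/\eps)$ from the origin. The pulse steepens on its way in, and its profile is chosen so that the steepening is completed just as it reaches the center.

In Section 2 we fix the notation and rewrite \eqref{IBVP} as a system.

Section 3 contains the construction of the converging wave for $a=b=0$. Producing a shock-free compression by reversing an expansion is a classical idea (cf.\ \cite{Kidder}; see \cite{CEHS} for supersonic expanding waves), and our variables are a spherical variant of those of Lax \cite{Lax}. The main point is to connect a state of order one to data which are small in every prescribed Sobolev norm.

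In Section 4 we derive two energy estimates. The first compares viscous solutions with the converging wave. The second concerns small solutions and combines the dissipation with the local energy method of \cite{KSS} and \cite{MS}.

In Section 5 we show that the state reached at the focus cannot be continued, using the positivity of the fundamental solution as in \cite{John81}. We then prove the main theorems.

Appendix A lists the standard facts on which we rely.

\section{Notation and preliminaries}
We write $\norm{\cdot}$ and $\spr{\cdot}{\cdot}$ for the norm and the inner product of $L^2$ in space, and we put $r=|x|$, $B_R=\{r<R\}$ and $\partial=(\partial_t,\nabla)$. The letters $C$ and $c_0$ denote large and small positive constants, and $f\asymp g$ means $c_0g\le f\le Cg$.

By $Z^\gamma$ we denote a product of $|\gamma|$ of the vector fields $\partial_i$ and $x_i\partial_j-x_j\partial_i$. Data on $\R^3$ are measured by the norm
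\begin{equation*}
\norm{(\psi_0,\psi_1)}_k:=\sum_{|\gamma|\le k}\left(\norm{\nabla Z^\gamma\psi_0}+\norm{Z^\gamma\psi_1}\right).
\end{equation*}
For radial data it is equivalent to $\norm{\nabla\psi_0}_{H^k}+\norm{\psi_1}_{H^k}$.

\begin{definition}\label{def:sol}
A solution on $[0,T]$ is a function
\begin{equation*}
\psi\in H^1(0,T;H^4(\Om))\cap H^2(0,T;H^2(\Om))\cap H^3(0,T;L^2(\Om))
\end{equation*}
which satisfies \eqref{IBVP} and $1+2\sigma\psi_t\ge0$. A global solution is a solution on every such interval.
\end{definition}

We set $\chi(t,x)=-c\sigma\psi(t/c,x)$, write $a,b$ again for $a/c,b/c$, and abbreviate
\begin{equation*}
p=\chi_t,\qquad \alpha=1-2p .
\end{equation*}
The sign condition in Definition \ref{def:sol} becomes $p\le\frac12$. Let $\theta$ be the primitive in time of $\chi_{tt}-\Delta\chi-b\Delta\chi_t$ with $\theta(0)=0$. Integrating \eqref{BCW} once and using \eqref{ass}, we obtain
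\begin{equation}\label{sys}
\chi_{tt}-\Delta\chi-b\Delta\chi_t=\theta_t,\qquad \theta_t-a\Delta\theta=(p^2)_t .
\end{equation}
The functions $\chi$, $\Delta\chi$, $\theta$ and $a\Delta\theta$ belong to $L^2(0,T;H^2\cap H^1_0)$. For $\lambda>0$ the scaling
\begin{equation}\label{scaling}
(\chi,\theta,a,b,\Om)\mapsto\left(\lambda\chi(\cdot/\lambda),\ \theta(\cdot/\lambda),\ \lambda a,\ \lambda b,\ \lambda\Om\right),
\end{equation}
in which both $t$ and $x$ are dilated, preserves \eqref{sys}.

Put $\Lambda=a/(3b)\in[0,1]$. For $P,\Phi\in\R^3$ and $-\frac1{20}\le p\le\frac3{10}$ we have
\begin{equation}\label{diss}
\begin{aligned}
&b|P|^2+a(\Phi+2pP)\cdot(P+\Lambda\Phi)\\
&=b\left(1-\tfrac34(1-2\Lambda p)^2\right)|P|^2+3b\left|\Lambda\Phi+(\tfrac12+\Lambda p)P\right|^2
\ge c_0b\left(|P|^2+\Lambda^2|\Phi|^2\right).
\end{aligned}
\end{equation}

Finally, the state which we shall produce at the focus is described by the constants
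\begin{equation}\label{star}
\mu_*=\left(\tfrac37\right)^{2/5},\qquad p_*=\tfrac12(1-\mu_*^2),\qquad w_*=\tfrac4{35}\mu_*^{1/2}=\tfrac4{15}\mu_*^3 .
\end{equation}

\section{The inviscid problem - converging waves}
In this section we consider radial solutions of
\begin{equation}\label{inv}
(1-2\chi_t)\chi_{tt}=\Delta\chi .
\end{equation}
We construct an expanding wave and reverse time at the end. With $w=\chi_r$, equation \eqref{inv} reads
\begin{equation}\label{side}
p_r=w_t,\qquad w_r+\frac2r w=\alpha p_t ,
\end{equation}
and we treat \eqref{side} as an evolution equation in $r$.

\subsection{Characteristic form}
\begin{notation}
We introduce
\begin{gather*}
\mu=\alpha^{1/2},\qquad q=1-\mu^{5/2},\qquad \kappa=\frac1{5(1-q)},\\
X=r(\partial_r+\mu\partial_t),\qquad Y=r(\partial_r-\mu\partial_t),\qquad u=q+Yq,\qquad v=q+Xq .
\end{gather*}
Thus $q=\frac52p+O(p^2)$ is an increasing function of $p$, and $p=p_*$ corresponds to $q=\frac47$. Along their integral curves, which we call characteristics, $X$ and $Y$ are derivatives with respect to $\log r$.
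\end{notation}

\begin{lemma}
Smooth solutions of \eqref{side} with $\alpha>0$ satisfy
\begin{gather}
X(rq)=rv,\qquad Y(rq)=ru,\qquad Xu=-\kappa(u-q)^2,\qquad Yv=-\kappa(v-q)^2,\label{ric}\\
[X,Y]=\beta(Y-X)\quad\text{with}\quad\beta=1-\kappa(u+v-2q),\label{comm}\\
(r^2w)_r=-\tfrac15\mu^{1/2}(u-v)\,r.\label{weq}
\end{gather}
\end{lemma}
\begin{proof}
The first two identities in \eqref{ric} restate the definitions. Let $S_\pm=p_r\pm\mu p_t$, so that $Xq=\frac52r\mu^{1/2}S_+$ and $Yq=\frac52r\mu^{1/2}S_-$. From $(\alpha p_t)_t=p_{rr}+2p_r/r$ we get
\begin{equation*}
(\partial_r+\mu\partial_t)S_-=\frac{S_-(S_+-S_-)}{2\mu^2}-\frac{S_++S_-}{r},\qquad(\partial_r+\mu\partial_t)\mu=-\frac{S_+}\mu .
\end{equation*}
Hence $XYq=-\kappa(Yq)^2-Xq$, which is the third identity. The fourth follows by reversing time. Furthermore, $[X,Y]=(1+r\mu_r/\mu)(Y-X)$ and $r\mu_r/\mu=-\kappa(Xq+Yq)$. Finally, \eqref{weq} follows from \eqref{side} and $u-v=-5r\mu^{3/2}p_t$.
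\end{proof}

\subsection{Choice of the data}
Fix an integer $k\ge4$ and put $m=k+3$ and $\nu=m/(m+1)$. We choose, in this order, a large number $\ell$, a small number $\delta$ and a small number $\eta$. The remaining parameter $W$ is arbitrarily large, and we set
\begin{equation*}
L=\eta W^\nu,\qquad R=\E^L,\qquad \om(r)=\min\{r^{-\nu},W^{1-\nu}r^{-1}\}\quad(r\ge1).
\end{equation*}
Note that $r^\nu\om$ is nonincreasing and $r\om$ is nondecreasing. No constant in this section depends on $W$. The constants $C_0$, $C_1$ and those in $O$-terms are also independent of $\delta$, and no constant depends on $\eta$ before $\eta$ is fixed in Lemma \ref{lem:C1}.

Let $\zeta$ be smooth and nonincreasing, with $\zeta=1$ on $[0,2]$ and $\zeta=0$ on $[3,\infty)$. Let $g_1$ be smooth and nonincreasing, with $g_1(t)=1$ for $t\le4$ and $g_1(t)=t^{-\nu}$ for $t\ge5$. Let $q_1$ be equal to $\delta+(\frac47-\delta)(1-\zeta(2r-1))$ on $[\frac12,3\ell]$, and continue it to $r\ge3\ell$ by solving
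\begin{equation*}
rq_1'=\left(1-\zeta(r/2\ell)\right)(q_1^2-\nu q_1).
\end{equation*}
Then $q_1=\delta$ on $[\frac12,\frac32]$ and $q_1=\frac47$ on $[2,3\ell]$. For $r\ge3\ell$ we have $q_1\le\frac47$ and
\begin{equation}\label{q1}
rq_1'\ge q_1^2-\nu q_1,\qquad q_1\asymp r^{-\nu},\qquad |(r\partial_r)^jq_1|\le C_jr^{-\nu},
\end{equation}
uniformly in $\delta$. We prescribe $q$ on the axis and on the line $t=2$ by
\begin{equation*}
q(t,0)=\delta g(t):=\delta g_1(t)\zeta(t/W),\qquad q(2,r)=q_0(r):=q_1(r)\zeta(r/W)\quad(r\ge1).
\end{equation*}
The plateau of $q_0$ will cause the breakdown. The tails of order $t^{-\nu}$ and $r^{-\nu}$ will round off the edges of the expansion wave.

\subsection{The solution near the axis}
\begin{lemma}\label{lem:axis}
For small $\delta$ there is a smooth radial solution of \eqref{inv} in the cone $\{t\ge1,\ r\le3t/5\}$ with $q(t,0)=\delta g(t)$ and
\begin{equation}\label{axis}
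\Big|\partial^j\Big(q-\frac\delta{2r}\int_{t-r}^{t+r}g\Big)\Big|\le C_0\delta^2t^{-2\nu-j},\qquad 0\le j\le m+1 .
\end{equation}
Moreover, $(q,w)=(\delta,0)$ near $\{t=2,\ r\le1\}$, and $(q,w)=(0,0)$ for $t\ge9W$.
\end{lemma}
\begin{proof}
Let $F\in C_c^\infty(\R)$ have a small norm $\epsilon$ in $H^{n_0}(\R)$, with $n_0$ large and fixed. We solve \eqref{side} for $t\in\R$ and $r\ge r_1>0$, with $(p,w)=(F,0)$ at $r=r_1$. The system is symmetric hyperbolic, and the term $2w/r$ has a favorable sign. Therefore
\begin{equation*}
\mathcal N_n(r)=\sum_{j\le n}\int_\R\left(\alpha(\partial_t^jp)^2+(\partial_t^jw)^2\right)dt
\quad\text{satisfies}\quad
\mathcal N_n'\le C_n\norm{(p_t,w_t)}_{L^\infty}\mathcal N_n
\end{equation*}
for every $n$, as long as $|p|\le\frac14$. The solution thus exists up to $r=2$, with bounds on all $t$-derivatives which are independent of $r_1$. Since $r^2w=\int_{r_1}^r\alpha p_t\,s^2ds$, the same is true of $w/r$. Letting $r_1\to0$, we obtain a solution with $(p,w)=(F,0)$ at $r=0$. It satisfies $\Delta p=(p-p^2)_{tt}$ and $\Delta\chi=\alpha p_t$ in $\R\times B_2$, so it is smooth there by elliptic regularity.

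The linearized system has the solution $p^{\rm lin}=\frac1{2r}\int_{t-r}^{t+r}F$. The difference of the two solutions solves the linearized system with the source $-(p^2)_t$. The same energy and elliptic estimates give $p-p^{\rm lin}=O(\epsilon^2)$ in $C^{m+1}(\R\times B_{3/2})$. By the local form of the energy estimate for differences, the solution at $(t,r)$ depends only on the values of $F$ in $[t-1.1r,t+1.1r]$.

For $s\ge1$, the part $s\le t\le2s$ of the cone therefore depends only on the axis data in $[s/3,4s]$. After rescaling by $s$ and cutting off outside this interval, these data have norm $\epsilon=O(\delta s^{-\nu})$. The resulting solutions agree on overlaps and satisfy \eqref{axis}. The last two assertions follow from the domain of dependence.
\end{proof}

On the ray $\Gamma=\{t=2r,\ r\ge1\}$, Lemma \ref{lem:axis} gives
\begin{equation}\label{Gamma}
\begin{gathered}
u=\delta g(r)+O(\delta^2\om^2),\qquad v=\delta g(3r)+O(\delta^2\om^2),\\
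q=\frac\delta{2r}\int_r^{3r}g+O(\delta^2\om^2),\qquad |Y^ju|+|X^jv|\le C\om\quad(j\le m),
\end{gathered}
\end{equation}
and all these quantities vanish for $r\ge5W$.

\subsection{The solution away from the axis}
We now extend the solution to
\begin{equation*}
\Sigma=\{(t,r):2\le t\le2r,\ r\le R\}.
\end{equation*}
Every $X$-characteristic in $\Sigma$ starts on $\Gamma$ or on $\{t=2\}$, at some radius $r_0$. Along it we write
\begin{equation*}
\tau=\log(r/r_0),\qquad \om_0=\om(r_0),\qquad J=1+\om_0\tau .
\end{equation*}
The quantity $J$ measures how much the wave has been stretched.

\begin{lemma}\label{lem:C1}
For small $\delta$ and $\eta$ and large $W$, the solution extends smoothly from $\{t\ge2,\ r\le t/2\}$ to $\Sigma$ with $q(2,r)=q_0(r)$. In $\Sigma$ it satisfies
\begin{gather}
-\delta\le q\le\tfrac35,\qquad v\le\tfrac32\delta,\qquad|q|+|v|\le C\om,\qquad |v|\le C\om^2\ \text{ for }r\ge20W,\label{qv}\\
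|u|\le C\om_0/J,\qquad \exp\int_0^\tau\kappa u\,d\tau\asymp J.\label{uJ}
\end{gather}
\end{lemma}
\begin{proof}
Near the corner $(2,1)$ the solution from Lemma \ref{lem:axis} is constant and satisfies the boundary condition. By Proposition \ref{A:hyp}(i) it suffices to prove the estimates on $\Sigma\cap\{r\le r'\}$ under the assumption
\begin{equation}\label{boot}
-\delta\om\le q\le\tfrac35,
\end{equation}
and to show that both inequalities in \eqref{boot} are then strict. Indeed, bounds on $q,u,v$ give a $C^1$ bound on $(p,w)$. Note that \eqref{boot} implies $\frac23\le\mu\le\frac{11}{10}$ and $\frac16\le\kappa\le\frac12$.

\step1 Bounds for $q$ and $v$.
Since $\mu\ge\frac23$, the $Y$-characteristic through $(t,r)$ starts on $\Gamma$ at a radius of at least $r/4$. Along it $v$ decreases. By \eqref{Gamma} we thus have $v\le\frac32\delta$ and $v\le C_0\delta r^{-\nu}$, and $v\le0$ for $r\ge20W$. Integrating $X(rq)=rv$ gives
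\begin{equation}\label{qup}
q\le q|_{\tau=0}\,\E^{-\tau}+C_1\delta\om(r),
\end{equation}
where we may take $C_1\ge1$. In particular, $q\le\frac47+C_1\delta<\frac35$ and $|q|\le C\om$.

On the same piece of $Y$-characteristic, $z=|v|+\sup|q|$ satisfies $Yz\le z^2/2$ and is initially at most $0.7$. As $\log4<1.4$, it at most doubles. Hence $|v|\le C\om$, and by \eqref{ric} $v$ differs from its value on $\Gamma$ by at most $C\om^2$. This proves \eqref{qv}, and also $v\ge-C\om^2$.

\step2 Characteristics with $r_0\le W$.
Here $q|_{\tau=0}>0$. Put $Q=q|_{\tau=0}+C_1\delta\om_0\le\frac35$ and $\bar q=Q\E^{-\nu\tau}$. Then $|q|\le\bar q$ by \eqref{boot} and \eqref{qup}. We claim that
\begin{equation}\label{start}
u-Q^2\ge c_0\om_0\qquad\text{at }\tau=0
\end{equation}
if $\delta$ is small. On $\Gamma$ this follows from \eqref{Gamma}, since $Q=O(\delta\om_0)$ there. On $\{t=2\}$ we have
\begin{equation}\label{bc}
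u+v=2q_0+2rq_0'
\end{equation}
and $Q^2\le2q_0^2+2C_1^2\delta^2\om_0^2$. If $r_0\le3\ell$, then $q_0'\ge0$ and $\delta\le q_0\le\frac47$, so that
\begin{equation*}
u-Q^2\ge2q_0(1-q_0)-\tfrac32\delta-2C_1^2\delta^2\ge\tfrac14\delta .
\end{equation*}
If $3\ell\le r_0\le W$, then \eqref{q1} gives $u-Q^2\ge2(1-\nu)q_1-O(\delta\om_0)$. This proves \eqref{start}.

Let $y=u-\bar q^2$. As long as $y>0$, the inequality $(1+\bar q)^2\le4\nu$ yields
\begin{equation*}
Xy\ge-\tfrac12\left(y+\bar q(1+\bar q)\right)^2+2\nu\bar q^2\ge-\tfrac12y^2-2\bar qy .
\end{equation*}
Thus $X(1/y)\le\frac12+2\bar q/y$, and therefore $u\ge y\ge c_0\om_0/J$ along the whole characteristic. It follows that $|q|/u\le C(1+\tau)\E^{-\nu\tau}$. Now
\begin{equation*}
X(1/u)=\kappa(1-q/u)^2\ge\max\left\{0,\tfrac16-|q|/u\right\},
\end{equation*}
and $u\le C\om_0$ initially. Hence $u\asymp\om_0/J$. The second part of \eqref{uJ} follows by integrating $X\log u=-\kappa u+2\kappa q-\kappa q^2/u$.

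\step3 Characteristics with $r_0>W$.
We have $|u|\le C\om_0$ initially, by \eqref{Gamma} and \eqref{bc}. Moreover, $|Xu|\le u^2+C\om_0^2$ and $\om_0\tau\le W^{-\nu}L=\eta$. We fix $\eta$ so small that this implies $|u|\le C\om_0$ throughout. Since $J\le2$, we obtain \eqref{uJ}.

\step4 The lower bound in \eqref{boot}.
For $r\le W$ we have $u>0$ by Step 2, and $q>0$ on $\Gamma$. So $Y(rq)=ru$ shows that $q>0$ there. For $r>W$ we integrate $X(rq)=rv\ge-Cr\om^2$ from the radius $\max\{r_0,W\}$, where $q\ge-C\om^2$. This gives $rq\ge-CW^{1-2\nu}$, that is, $q\ge-CW^{-\nu}\om$. For large $W$ we conclude that $q>-\delta\om$.
\end{proof}

\subsection{Higher derivatives}
\begin{notation}
We put $u_j=Y^ju$ and $v_j=X^jv$. By a \emph{polynomial} we mean a finite sum of nonconstant monomials in $q,u_0,v_0,u_1,v_1,\dots$ whose coefficients are smooth functions of $q$. The \emph{weight} of a monomial is the sum of the indices of its factors $u_i$.
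\end{notation}

\begin{lemma}\label{lem:high}
For $1\le j\le m$ we have $|v_j|\le C\om$ and $|u_j|\le C\om_0\E^{j\tau}J^{-j-2}$ in $\Sigma$.
\end{lemma}
\begin{proof}
By \eqref{comm},
\begin{equation}\label{rec}
Xu_j=(Y-\beta)Xu_{j-1}+\beta u_j,\qquad Yv_j=(X-\beta)Yv_{j-1}+\beta v_j .
\end{equation}
Using \eqref{ric} we see inductively that $Yv_j$ is a polynomial in $q,u,v_0,\dots,v_j$ which is affine in $v_j$, and that each of its monomials contains a factor $q$ or $v_i$. The function $u$ is bounded, and $\log r$ varies by at most $\log 4$ on a $Y$-characteristic. So \eqref{Gamma}, Gronwall's inequality and induction give $|v_j|\le C\om$.

The expression $(2r\partial_r)^{j+1}q=(X+Y)^{j+1}q$ equals $u_j+v_j$ plus a polynomial with indices less than $j$. By induction, $|u_j|\le C\om$ on $\{t=2\}$. Together with \eqref{Gamma}, this gives $|u_j|\le C\om_0$ at the start of every $X$-characteristic. Another induction in \eqref{rec} shows that
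\begin{equation*}
Xu_j=\left(j\beta-2\kappa(u-q)\right)u_j+P_j,
\end{equation*}
where $P_j$ is a polynomial in $q,v,u_0,\dots,u_{j-1}$ whose monomials have weight at most $j$. The coefficient of $u_j$ differs from $j-(j+2)\kappa u$ by at most $C\om$. By \eqref{uJ}, the solution of the homogeneous equation with initial value one is comparable to $\E^{j\tau}J^{-j-2}$.

Assume that the estimate holds for the indices below $j$. A monomial of weight $j$ in $P_j$ has at least two factors $u_i$ with $i\ge1$, so it is bounded by $C\om_0^2\E^{j\tau}J^{-j-4}$. All other monomials are bounded by $C\om_0\E^{(j-1)\tau}$. Hence
\begin{equation*}
|u_j|\,\E^{-j\tau}J^{j+2}\le C\om_0+C\int_0^\infty\left(\om_0^2J^{-2}+\om_0\E^{-\tau}J^{j+2}\right)d\tau\le C\om_0 .\qedhere
\end{equation*}
\end{proof}

Cutting off and reversing time, we arrive at the main result of this section.

\begin{proposition}\label{prop:wave}
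Let $k\ge4$ and $\eps_*>0$. There are constants $\ell$ and $C$ such that, for every sufficiently large $L$ and $R=\E^L$, there exist numbers $W,T\in[1,R/30]$ and a smooth radial solution $\bar\chi$ of \eqref{inv} on $[0,T]\times\R^3$, supported in $B_{2R}$, with the following properties, where $\bar p=\bar\chi_t$.\\
(i) We have $-\frac1{20}\le\bar p\le\frac3{10}$ and $|\partial^j\bar p|\le C/(1+T-t)$ for $1\le j\le k$.\\
(ii) The initial data are small:
\begin{equation*}
\norm{\nabla^j\partial\bar\chi(0)}\le\frac{C}{L}W^{3/2-j}\quad(0\le j\le k),\qquad\norm{\nabla\partial\bar\chi(0)}_{L^\infty}\le\frac C{LR}.
\end{equation*}
(iii) At the final time $|\nabla\bar\chi(T)|\le C$ and
\begin{equation*}
\norm{\bar p(T,\ell\,\cdot)-p_*}_{L^2(B_3)}+\norm{(w_*-\bar\chi_r(T,\ell\,\cdot))_+}_{L^2(B_3)}\le\eps_*/2 .
\end{equation*}
\end{proposition}
\begin{proof}
Let $W=(L/\eta)^{1/\nu}$ and $T_1=R/30$. Let $\chi$ be the potential of the solution constructed above, normalized by $\chi(2,R)=0$.

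\step1 Pointwise bounds.
We have $2r\partial_r=X+Y$ and $2r\mu\partial_t=X-Y$. Applying $X$ does not raise the weight of a polynomial, and applying $Y$ raises it by at most one. For $1\le j\le m+1$, the expression $r^j\partial_t^i\partial_r^{j-i}p$ is therefore a polynomial whose indices and weights are at most $j-1$. Lemmas \ref{lem:axis}--\ref{lem:high} now give
\begin{equation}\label{pt1}
|\partial^jp|\le C/t\quad\text{for }t\ge2,\ r\le R,\qquad |\partial^jp(2,r)|\le C\om r^{-j}\quad\text{for }1\le r\le R .
\end{equation}

At $t=T_1$ the functions $p$ and $w$ vanish for $r\le T_1/2$. For $r\ge T_1/2$ put $d=W+|r-T_1|\le Cr$. Along an $X$-characteristic $t-r$ changes by at most $C\int_1^R\om\,dr\le CW$, and initially $|t-r|\le r_0$. Thus $d\le C\max\{r_0,W\}$. If $r_0\le W$, then $\tau\ge L/2$ and $J\ge c_0(W/r_0)^\nu$. In this case $|u|\le CW^{-\nu}$, and for $1\le j\le m$
\begin{equation*}
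|u_j|\le Cr^jW^{-\nu-j}(r_0/W)^{\nu(j+1)-j}\le Cr^jW^{-\nu-j}
\end{equation*}
by the choice of $\nu$. If $r_0>W$, then $|u_j|\le CW^{1-\nu}r^jr_0^{-1-j}$. In both cases $|u_j|\le CW^{1-\nu}d^{-1}(r/d)^j$ for $0\le j\le m$, while $|q|+|v_j|\le CW^{1-\nu}d^{-1}$. Hence
\begin{equation}\label{pt2}
|\partial^jp(T_1,r)|\le CW^{1-\nu}r^{-1}d^{-j},\qquad1\le j\le k .
\end{equation}

At $t=2$ we have $|u-v|\le C\om$, and $|u-v|=2|v|\le C\om^2$ for $r\ge20W$ by \eqref{bc}. Since $L\le W^\nu$, integration of \eqref{weq} gives
\begin{equation}\label{w2}
|w(2,r)|\le C\min\{r,W\}^{2-\nu}r^{-2}\quad(r\ge1),\qquad w(2,r)=0\quad(r\le1).
\end{equation}

\step2 Cutoff.
For $t=2$ and $R/4\le r\le R$ we have $p=0$ and $|\chi|\le CW^{2-\nu}/R$. By \eqref{side}, \eqref{pt1} and \eqref{w2} we also have $|\nabla^j\chi|\le CW^{1-\nu}R^{-j}$ there for $j\le m+1$. Multiply these data by a radial cutoff on the scale $R$ which is supported in $(R/4,R)$ and equals one on $[R/3,2R/3]$. After rescaling by $R$, the new data are of size $CW^{1-\nu}/R$ in $H^{m+1}$. By Proposition \ref{A:hyp}(ii) they generate a smooth solution for $2\le t\le T_1$ which is supported in $B_{2R}$ and satisfies $|\partial^jp|\le CW^{1-\nu}R^{-1-j}$ for $j\le k$. All propagation speeds are less than $2$, so this solution coincides with $\chi$ for $0.4R\le r\le0.6R$. We use it in place of $\chi$ for $r\ge R/2$. The first bound in \eqref{pt1}, for $j\le k$, and the bound \eqref{pt2} then hold for all $r$.

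\step3 Conclusion.
Put $T=T_1-2$ and $\bar\chi(t)=-\chi(T_1-t)$, so that $\bar p(t)=p(T_1-t)$. Property (i) follows from \eqref{axis}, \eqref{qv} and \eqref{pt1}.

The energy $\int(\frac12p^2-\frac23p^3+\frac12w^2)\,dx$ is conserved and comparable to $\norm{\partial\chi}^2$. At $t=2$ it is at most $CW^{3-2\nu}$, by \eqref{w2} and the choice of $q_0$. As $W^{-\nu}=\eta/L$, this is (ii) for $j=0$. For $j\ge1$ we integrate the square of \eqref{pt2} and use $\Delta\chi=\alpha p_t$. The $L^\infty$ bound also follows from \eqref{pt2}, because $|\nabla^2\chi|\le C\norm{\Delta\chi}_{L^\infty}$ for radial functions.

Finally, $\bar p(T)=p_*$ for $2\le r\le3\ell$. At $t=2$ we have $u-v\ge2q_0-3\delta$ for $1\le r\le3\ell$, by \eqref{qv} and \eqref{bc}. So \eqref{weq} and \eqref{star} yield
\begin{equation*}
\bar\chi_r(T,r)=-w(2,r)\ge w_*(1-4/r^2)_+-\delta\qquad\text{for }r\le3\ell .
\end{equation*}
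The sum in (iii) is thus at most an absolute constant times $\ell^{-3/2}+\delta$, and we choose $\ell$ and $\delta$ accordingly. The bound on $\nabla\bar\chi(T)$ follows from \eqref{w2}.
\end{proof}

\section{Energy estimates}
All constants in this section are independent of $a$ and $b$.

\subsection{Comparison with the converging wave}
Let $\bar\chi$ be as in Proposition \ref{prop:wave}, and put $\bar\alpha=1-2\bar p$ and $\bar\theta=\bar p^2-\bar p(0)^2$. We work on a dilate $\lambda\Om\supset B_{3R}$ with $\lambda\ge1$. The constants in the Sobolev inequalities on $\lambda\Om$, and in the estimate $\norm{h}_{H^2}\le C(\norm h+\norm{\Delta h})$ for $h\in H^2\cap H_0^1$, do not depend on $\lambda$.

\begin{proposition}\label{prop:stab}
There is a number $n$, independent of $L$ and $\lambda$, with the following property. If $L$ is large and $b\le R^{-n}$, then every solution $\chi$ on $[0,T]\times\lambda\Om$ with $(\chi,\chi_t)(0)=(\bar\chi,\bar\chi_t)(0)$ satisfies
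\begin{equation*}
\norm{\partial(\chi-\bar\chi)(T)}\le b^{1/2},\qquad a\norm{(\theta-\bar\theta)(T)}\le b .
\end{equation*}
\end{proposition}
\begin{proof}
The functions $\xi=\chi-\bar\chi$, $z=\xi_t$, $\vt=\theta-\bar\theta$ and $\phi=\vt-2\bar pz$ vanish at $t=0$ and satisfy
\begin{equation}\label{err}
(\bar\alpha z)_t=\Delta(\xi+bz+a\vt)+(z^2)_t+f_1,\qquad \phi_t=a\Delta\vt+(z^2)_t+f_2,
\end{equation}
where $f_2=a\Delta\bar\theta$ and $f_1=f_2+b\Delta\bar p$. By Proposition \ref{prop:wave}(i), $\norm{f_i}_{H^2}\le CbR^{3/2}$. We put $\varrho=1/(1+T-t)\ge1/R$ and introduce
\begin{align*}
\cE&=\frac12\sum_{j=0,1}\int\left(\bar\alpha|\Delta^jz|^2+|\nabla\Delta^j\xi|^2+\Lambda|\Delta^j\phi|^2\right)dx,\\
\cD&=b\sum_{j=0,1}\left(\norm{\nabla\Delta^jz}^2+\Lambda^2\norm{\nabla\Delta^j\phi}^2\right).
\end{align*}
If $a=0$, the terms containing $\phi$ are absent. We assume $b\le1/R$ and argue on the maximal interval on which $\cE\le b/R$. There $z$ is small in $H^2$, so multiplication by $(\bar\alpha-2z)^{-1}$ is bounded on $H^1$. Solving the first equation in \eqref{err} for $z_t$ and recalling that $a=3b\Lambda$, we find
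\begin{equation}\label{zt}
\norm{z_t}_{H^1}^2\le C\left(\cE+b\cD+b^2R^3\right).
\end{equation}

We apply $\Delta^j$, $j=0,1$, to the equations \eqref{err} and test them with $\Delta^jz$ and $\Lambda\Delta^j\phi$, which vanish on the boundary. We have
\begin{gather*}
\norm{\nabla\Delta^j\vt-\nabla\Delta^j\phi-2\bar p\nabla\Delta^jz}\le C\varrho\,\cE^{1/2},\\
\norm{\Delta^j(\bar\alpha z)_t-\bar\alpha\Delta^jz_t}\le C\varrho\left(\cE^{1/2}+\norm{z_t}_{H^1}\right),\qquad
\norm{(z^2)_t}_{H^1}\le C\cE^{1/2}\norm{z_t}_{H^1}.
\end{gather*}
For the diffusion terms we use \eqref{diss}, and in the terms containing $\Delta(z^2)_t$ we integrate by parts once. This gives
\begin{align*}
\cE'+c_0\cD\le{}&C\varrho\,\cE^{1/2}\left(\cE^{1/2}+\norm{z_t}_{H^1}+(b\cD)^{1/2}\right)+CbR^{3/2}\cE^{1/2}\\
&+C\cE^{1/2}\norm{z_t}_{H^1}\left(\cE^{1/2}+(\cD/b)^{1/2}\right).
\end{align*}
Both $\cE^{1/2}$ and $\cE/b$ are at most $1/R\le\varrho$. By Young's inequality and \eqref{zt}, the terms containing $\cD$ can be absorbed, and
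\begin{equation*}
\cE'\le C\varrho\,\cE+Cb^2R^4 .
\end{equation*}
Since $\int_0^T\varrho\,dt\le\log R$, Gronwall's inequality yields $\cE\le b^2R^{C}$. For $n$ large this is less than $b/R$. Hence $\cE\le b/R$ on all of $[0,T]$, which implies both assertions.
\end{proof}

\subsection{Estimates for small solutions}
Let $\Om=\R^3$ and $b\le\frac12$. Let $\chi$ be a smooth, rapidly decaying solution on $[0,T]$ with $|p|\le\frac1{20}$, and suppose that $\eps=\norm{(\chi,\chi_t)(0)}_{10}$ is small.

\begin{notation}
In this subsection $Z^\gamma$ may also contain factors $\partial_t$, and $\norm{\cdot}_{L^2L^2}$ is the norm of $L^2((0,T)\times\R^3)$. Let $A_0=B_1$ and $A_j=B_{2^j}\setminus B_{2^{j-1}}$. We set
\begin{gather*}
V=\sum_{|\gamma|\le4}\Big(|\partial Z^\gamma\chi|+\frac{|Z^\gamma\chi|}{1+r}\Big),\qquad U=\sum_{|\gamma|\le4}|\partial^2Z^\gamma\chi|,\\
E=\sup_{[0,T]}\norm V,\qquad D=b^{1/2}\norm U_{L^2L^2},\qquad K^2=\sup_{j\ge0}2^{-j}\int_0^T\!\!\int_{A_j}V^2\,dx\,dt,
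\end{gather*}
and $N=E+D+K$.
\end{notation}

\begin{proposition}\label{prop:small}
If $N\le1$, then $\sup_{[0,T]}\norm{\theta}_{H^4}\le C$ and
\begin{equation*}
N^2\le C\left(\eps^2+\log(1/b)\,N^3\right),
\end{equation*}
where $C$ is independent of $T$.
\end{proposition}
\begin{proof}
For $|\gamma|\le4$, the functions $\xi=Z^\gamma\chi$ and $\vt=Z^\gamma\theta$ satisfy
\begin{equation}\label{Zsys}
\xi_{tt}-\Delta\xi-b\Delta\xi_t=\vt_t,\qquad\vt_t-a\Delta\vt=Z^\gamma(p^2)_t .
\end{equation}
Consequently,
\begin{equation}\label{Zwave}
\alpha\xi_{tt}-\Delta\xi=\operatorname{div}S+F,\qquad S=\nabla(b\xi_t+a\vt),\qquad |F|+|\partial p||\xi_t|\le CG,
\end{equation}
where $G$ is the sum of the products $|Z^{\gamma'}p||\partial Z^{\gamma''}p|$ with $|\gamma'|+|\gamma''|\le4$ and $|\gamma''|\le3$. At $t=0$ each time derivative costs at most two space derivatives, so $\norm{\partial\xi(0)}_{H^1}+\norm{\vt(0)}_{H^1}\le C\eps$. We first show that
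\begin{equation*}
N^2\le C\Theta,\qquad\text{where}\quad\Theta=\eps^2+E^2D^2+\int_0^T\!\!\int GV\,dx\,dt .
\end{equation*}

\step1 The heat equation.
The embedding $H^2\subset L^\infty$ gives $\norm{\partial Z^\gamma(p^2)}\le CE\norm U$. Testing the second equation in \eqref{Zsys} with $\vt_t$ and with $\vt-Z^\gamma(p^2)$, we obtain
\begin{equation}\label{heat}
b\norm{\vt_t}_{L^2L^2}^2+a\norm{\nabla\vt}_{L^2L^2}^2+\sup_{[0,T]}\norm{\vt-Z^\gamma(p^2)}^2\le C(\eps^2+E^2D^2).
\end{equation}
This contains the bound for $\theta$.

\step2 Energy and dissipation.
We test \eqref{Zwave} with $\xi_t$ and sum over $\gamma$. By \eqref{heat} and Hardy's inequality,
\begin{equation*}
E^2+b\norm{\nabla\xi_t}^2_{L^2L^2}+b^{-1}\norm S^2_{L^2L^2}\le C\Theta .
\end{equation*}
Testing the first equation in \eqref{Zsys} with $-b\Delta\xi$ and with $b\xi_{tt}$ gives
\begin{align*}
b\norm{\Delta\xi}^2+\frac d{dt}\Big(\frac{b^2}2\norm{\Delta\xi}^2-b\spr{\xi_t}{\Delta\xi}\Big)&=b\norm{\nabla\xi_t}^2-b\spr{\vt_t}{\Delta\xi},\\
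b\norm{\xi_{tt}}^2+\frac{b^2}2\frac d{dt}\norm{\nabla\xi_t}^2&=b\spr{\vt_t+\Delta\xi}{\xi_{tt}} .
\end{align*}
Integrating these identities in turn, we get $D^2\le C\Theta$.

\step3 Local energy.
As in \cite{MS}, we test \eqref{Zwave} with $M\xi=f\xi_r+f\xi/r$, where $f=r/(r+2^j)$. We have $f/r\ge f'$ and $-\Delta(f/r)=2^{j+1}r^{-1}(r+2^j)^{-3}$. Integration by parts therefore gives
\begin{multline*}
\frac d{dt}\spr{\alpha\xi_t}{M\xi}+\int\Big(\frac{f'}2\left(\alpha\xi_t^2+|\nabla\xi|^2\right)+\frac{2^j\xi^2}{r(r+2^j)^3}\Big)dx\\
\le-\spr S{\nabla M\xi}+C\int GV\,dx .
\end{multline*}
Here $|M\xi|\le V$ and $|\nabla M\xi|\le C(U+V/(1+r))$, and summation over the shells shows that $\norm{V/(1+r)}_{L^2L^2}\le CK$. On $A_j$ the integrand on the left is at least $c_02^{-j}(|\partial\xi|^2+\xi^2/(1+r)^2)$. Hence $K^2\le C\Theta+C\Theta^{1/2}(D+K)$, and $N^2\le C\Theta$ follows.

\step4 The nonlinear term.
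In each product in $G$, one factor contains at most two derivatives of $p$, and the other is bounded by $CV$. So the first inequality of Lemma \ref{A:sob} gives $\norm G_{L^2(A_j)}\le C2^{-j}E\norm V_{L^2(A_j)}$. Alternatively, we estimate $Z^{\gamma'}p$ in $L^6$ by its gradient, and $\partial Z^{\gamma''}p$ in $L^3(A_j)$ by the second inequality of that lemma. This gives $\norm G_{L^2(A_j)}\le C2^{-j/3}\norm U^2$. Altogether,
\begin{equation*}
\int_0^T\!\!\int GV\,dx\,dt\le CE\sum_{j\ge0}\min\left\{K^2,\ 2^{-j/3}b^{-1}D^2\right\}\le C\log(1/b)\,N^3 .\qedhere
\end{equation*}
\end{proof}

\section{Breakdown and global existence for the viscous problem}
\subsection{A local obstruction to continuation}
The next lemma uses neither symmetry nor a lower bound for $p$, and $\theta(0)$ need not vanish in it.

\begin{lemma}\label{lem:obs}
There is $\eps_*>0$ such that for every $M$ there is $b_0>0$ with the following property. If $b\le b_0$, then \eqref{sys} has no solution on $[0,1]\times B_3$, of the regularity in Definition \ref{def:sol} and with $p\le\frac12$, whose initial values $\chi_0,p_0,\theta_0$ satisfy
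\begin{gather*}
\norm{p_0-p_*}_{L^2(B_3)}+\norm{(w_*-\partial_r\chi_0)_+}_{L^2(B_3)}\le\eps_*,\\
\norm{\nabla\chi_0}_{L^2(B_3)}\le M,\qquad a\norm{\theta_0}_{L^2(B_3)}\le Mb .
\end{gather*}
\end{lemma}
\begin{proof}
Suppose there is such a solution. After subtracting a constant from $\chi$ we may assume that $\norm{\chi_0}_{L^2(B_3)}\le CM$. Let $\rho(p)=p-p^2$, and let $I$ denote integration in time from $0$. Integrating \eqref{sys} gives
\begin{equation}\label{int}
\rho(p)-\rho(p_0)-\Delta I\chi=\Delta I(bp+a\theta),
\end{equation}
where
\begin{equation*}
I\chi=t\chi_0+I^2p,\qquad\theta=\theta_0+p-p_0-\Delta I(\chi+bp).
\end{equation*}
Thus $p^2$ equals an expression which is linear in $p$ and contains at most four space derivatives, plus terms determined by the data.

Let $h\in C_c^\infty(B_3)$ with $0\le h\le1$ and $h=1$ on $B_2$. As in the test function method \cite{MP}, we integrate \eqref{int} against $h^8$ and use $|\nabla^jh^8|\le Ch^4$ for $j\le4$. For $y=\norm{h^4p}_{L^2((0,1)\times B_3)}$ this gives $y^2\le C_M(1+y)$. Hence $p$ is bounded in $L^2((0,1)\times B_2)$ in terms of $M$. Tested with a fixed smooth function supported in $[0,1]\times B_2$, the right-hand side of \eqref{int} is therefore at most $C_Mb$ in absolute value.

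Fix a radial $\varphi_*\in C_c^\infty(B_{1/100})$ with $\varphi_*\ge0$ and $\int\varphi_*=1$. Let $\varphi$ solve
\begin{equation*}
\mu_*^2\varphi_{tt}=\Delta\varphi\quad(0\le t\le\mu_*),\qquad\varphi(\mu_*)=0,\qquad\varphi_t(\mu_*)=-\varphi_* .
\end{equation*}
By Kirchhoff's formula $\varphi$ is nonnegative and supported in $B_2$. The function $\varphi(0)$ is radial, has integral $\mu_*$ and is supported in $|r-1|\le\frac1{100}$. Put $\Psi=I\chi-p_*t^2/2$. By concavity, $\rho(p)-\rho(p_*)\le\mu_*^2(p-p_*)=\mu_*^2\Psi_{tt}$. So \eqref{int} implies
\begin{align*}
\mu_*^2\int\left(\varphi_*\Psi(\mu_*)-\varphi(0)\chi_0\right)dx&=\int_0^{\mu_*}\!\!\int\varphi\left(\mu_*^2\Psi_{tt}-\Delta\Psi\right)dx\,dt\\
&\ge\int_0^{\mu_*}\!\!\int\varphi\left(\rho(p_0)-\rho(p_*)\right)dx\,dt-C_Mb\\
&\ge-C\eps_*-C_Mb .
\end{align*}
On the other hand, $p\le\frac12$ means $\Psi_{tt}\le\mu_*^2/2$, whence $\Psi(\mu_*)\le\mu_*\chi_0+\mu_*^4/4$. We conclude that
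\begin{equation}\label{upper}
\int\left(\varphi(0)-\mu_*\varphi_*\right)\chi_0\,dx\le\tfrac14\mu_*^4+C\eps_*+C_Mb .
\end{equation}
The left-hand side equals $\int H\,\partial_r\chi_0\,dx$, where
\begin{equation*}
H(x)=\frac1{4\pi|x|^2}\int_{|x'|>|x|}\left(\varphi(0)-\mu_*\varphi_*\right)dx'
\end{equation*}
is bounded, nonnegative and supported in $B_2$, with $\int H\,dx\ge0.98\mu_*$. By \eqref{star}, the left-hand side of \eqref{upper} is thus at least $0.98\cdot\frac4{15}\mu_*^4-C\eps_*$. Since $0.98\cdot\frac4{15}>\frac14$, we reach a contradiction by choosing first $\eps_*$ and then $b_0$ small.
\end{proof}

\subsection{Breakdown}
We state the main results in the original variables. Their constants may depend on $c$ and $\sigma$.

\begin{theorem}\label{thm:break}
Let $k\in\N$, and let $\Om$ be $\R^3$ or a smooth bounded domain in $\R^3$. There is a constant $C$ such that, for every sufficiently small $\eps>0$, there exist $\psi_0,\psi_1\in C_c^\infty(\Om)$ and $T_\eps<\infty$ with the following properties.\\
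(i) Whenever $0<b\le\E^{-C/\eps}$ and $0\le a\le3b$, problem \eqref{IBVP}, \eqref{ass} has no solution on $[0,T_\eps]$.\\
(ii) If $\Om=\R^3$, then the data are radial, $\norm{(\psi_0,\psi_1)}_k\le\eps$ and $T_\eps\le\E^{C/\eps}$.\\
(iii) If $\Om$ is bounded, then $\norm{\psi_0}_{C^2}+\norm{\psi_1}_{C^1}\le\eps$ and $T_\eps\le\operatorname{diam}(\Om)/c$.
\end{theorem}
\begin{proof}
We may assume $k\ge4$ and work with \eqref{sys}. Let $\bar\chi$ be given by Proposition \ref{prop:wave}, with $\eps_*$ from Lemma \ref{lem:obs}. If $\Om=\R^3$, we put $\lambda=W$. If $\Om$ is bounded, we may assume that it contains a ball $B_s$, and we put $\lambda=3R/s$. We take the data
\begin{equation*}
\chi(0,x)=\lambda^{-1}\bar\chi(0,\lambda x),\qquad\chi_t(0,x)=\bar p(0,\lambda x).
\end{equation*}
By Proposition \ref{prop:wave}(ii), their norm in (ii) or (iii), respectively, is at most $C/L$. We let $L$ be a sufficiently large multiple of $1/\eps$.

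Suppose that a solution exists up to the time $(T+\ell)/\lambda$. By \eqref{scaling} we obtain a solution on $[0,T+\ell]\times\lambda\Om$ with the same initial values as $\bar\chi$ and with diffusivity $\lambda b$. If $b\le\E^{-C/\eps}$ with $C$ large, then $\lambda b\le R^{-n}$, and Proposition \ref{prop:stab} applies. We restrict this solution to $[T,T+\ell]\times B_{3\ell}$, translate it in time and rescale it by the factor $1/\ell$. By Propositions \ref{prop:wave}(iii) and \ref{prop:stab}, and since $|\bar\theta|\le1$, the result satisfies the hypotheses of Lemma \ref{lem:obs} for large $L$, with $M$ independent of $L$. This is a contradiction. The bounds on $T_\eps=(T+\ell)/(c\lambda)$ follow from $T+\ell\le R$.
\end{proof}

\begin{remark}
The breakdown does not depend on exact symmetry. Apart from the smallness of the data, we have used only the support of $\bar\chi$ and properties (i) and (iii) of Proposition \ref{prop:wave}, all of which hold with room to spare. By continuous dependence for \eqref{inv}, they persist under arbitrary smooth perturbations of the data which are supported in the same ball and are small in a high Sobolev norm. The admissible size of these perturbations does not depend on $a$ and $b$.
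\end{remark}

\subsection{Global existence}
\begin{theorem}\label{thm:global}
There are $c_0,b_1>0$ such that the following holds for $0<b\le b_1$ and $0\le a\le3b$. If $\psi_0,\psi_1\in C_c^\infty(\R^3)$ satisfy
\begin{equation*}
\eps:=\norm{(\psi_0,\psi_1)}_{10}\le\frac{c_0}{\log(1/b)},
\end{equation*}
then problem \eqref{IBVP}, \eqref{ass} on $\R^3$ has a global smooth solution. It satisfies $\norm{(\psi,\psi_t)(t)}_4\le C\eps$ for all $t\ge0$, with $C$ independent of $a$ and $b$, and $\norm{\partial\psi(t)}_{L^\infty}\to0$ as $t\to\infty$.
\end{theorem}
\begin{proof}
We use the barrier method. Proposition \ref{A:visc} provides a smooth, rapidly decaying local solution. The quantity $N$ of Proposition \ref{prop:small} depends continuously on $T$, and $N\le C\eps$ at $T=0$. As long as $\log(1/b)N$ is below a small absolute constant, we have $|p|\le CN<\frac1{40}$, and Proposition \ref{prop:small} gives $N\le C\eps$. If $c_0$ is small, this improves the assumed bound, so $N\le C\eps$ on the whole interval of existence. Since $\theta$ is bounded in $H^4$, the solution is global by Proposition \ref{A:visc}.

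Finally, the bound on $D$ shows that $\norm{\nabla\partial\chi}_{H^1}^2$ and its time derivative are integrable over $(0,\infty)$. Hence $\norm{\partial\chi}_{L^\infty}\le C\norm{\nabla\partial\chi}_{H^1}\to0$.
\end{proof}

\begin{corollary}
Let $\Om=\R^3$ and $k\ge10$. Let $\eps_k(a,b)$ be the supremum of all $\eps$ such that \eqref{IBVP}, \eqref{ass} has a global solution for all $\psi_0,\psi_1\in C_c^\infty(\R^3)$ with $\norm{(\psi_0,\psi_1)}_k\le\eps$. Then \eqref{threshold} holds for all sufficiently small $b$, uniformly for $0\le a\le3b$. The same is true if only radial data are admitted.
\end{corollary}
\begin{proof}
The lower bound is Theorem \ref{thm:global}. The upper bound is Theorem \ref{thm:break} with $\eps=C/\log(1/b)$.
\end{proof}

\begin{remark}
Theorem \ref{thm:break} shows that no solution with $1+2\sigma\psi_t\ge0$ reaches the time $T_\eps$. It does not describe the solution at its first singular time. Moreover, the support of the data in part (ii) grows as $\eps\to0$. We do not know whether breakdown can occur for data in a fixed ball which are small in every $C^k$, and we have not determined the exact threshold in a fixed bounded domain.
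\end{remark}

\begin{appendix}
\section{Local existence and Sobolev inequalities}
We collect the standard results used above in the form in which we need them.

\begin{proposition}[\cite{LiYu}, {\cite[Section 6.4]{Hormander}}]\label{A:hyp}
(i) Consider the strictly hyperbolic system \eqref{side} in $\Sigma$. Prescribe $(p,w)$ on $\Gamma$, where both families of characteristics enter, and $p$ on $\{t=2\}$, where one family enters. For smooth compatible data there is a unique smooth local solution. It can be continued in $r$ as long as it is bounded in $C^1$ and $\mu$ stays in a compact subset of $(0,2)$.\\
(ii) Let $m\ge3$. If the data for \eqref{inv} belong to $C_c^\infty(\R^3)$ and $\norm{\partial\chi(0)}_{H^m}$ is sufficiently small, then there is a smooth solution on $[0,1]$ with $\norm{\partial\chi(t)}_{H^m}\le C\norm{\partial\chi(0)}_{H^m}$. Smooth solutions with $\inf\alpha>0$ are unique within their domains of determinacy, the propagation speed being $\alpha^{-1/2}$. On compact time intervals they depend continuously on the data.
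\end{proposition}

\begin{proposition}[cf.\ \cite{Serre}]\label{A:visc}
Let $b>0$ and $0\le a\le3b$. For data in $C_c^\infty(\R^3)$ with $|p(0)|<\frac1{40}$, system \eqref{sys} has a smooth local solution which, together with its derivatives, decays rapidly in $x$. It can be continued as long as $|p|\le\frac1{40}$ and $(\nabla\chi,p,\theta)$ is bounded in $H^4$.
\end{proposition}

Indeed, in the unknowns $\mathbf w=\nabla\chi$, $\rho=p-p^2$ and $\phi=\theta-p^2$, system \eqref{sys} reads
\begin{equation*}
\mathbf w_t=\nabla p,\qquad\rho_t=\operatorname{div}\mathbf w+\Delta(bp+a\theta),\qquad\phi_t=a\Delta\theta,
\end{equation*}
where $\phi$ is omitted if $a=0$. This is a viscous system of conservation laws whose viscosity matrix has constant range. It has the strongly convex entropy $\frac12|\mathbf w|^2+\frac12p^2-\frac23p^3+\frac\Lambda2\phi^2$, and by \eqref{diss} the entropy dissipation controls the square of the viscous flux. Such systems are locally well-posed in $H^s(\R^3)$ for $s>\frac52$ \cite{Serre}. Higher regularity and polynomial weights are propagated by the usual energy estimates.

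\begin{lemma}[cf.\ \cite{KSS}]\label{A:sob}
For $j\ge0$ and smooth functions $h$ on $\R^3$,
\begin{equation*}
\norm h_{L^\infty(A_j)}\le C2^{-j}\sum_{|\gamma|\le2}\norm{Z^\gamma h},\qquad
\norm h_{L^3(A_j)}\le C2^{-j/3}\sum_{|\gamma|\le1}\norm{Z^\gamma h}.
\end{equation*}
\end{lemma}

For $j\ge1$ these are the embeddings $H^2\subset L^\infty$ and $H^1\subset L^3$ on the cylinder $(2^{j-1},2^j)\times S^2$, whose measure is comparable to $2^{-2j}dx$. For $j=0$ they are the usual embeddings on $B_1$.
\end{appendix}

\begin{thebibliography}{99}
\bibitem{BW} T.\ Boudjeriou and M.\ Winkler, Global smooth behavior in Kuznetsov and Westervelt type viscous wave equations: A unifying approach covering $W^{1,q}$-small initial data, arXiv:2609.02795.

\bibitem{Brunnhuber} R.\ Brunnhuber, Well-posedness and exponential decay of solutions for the Blackstock--Crighton--Kuznetsov equation, \emph{Journal of Mathematical Analysis and Applications}, \textbf{433} (2016), 1037--1054.

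\bibitem{BK} R.\ Brunnhuber and B.\ Kaltenbacher, Well-posedness and asymptotic behavior of solutions for the Blackstock--Crighton--Westervelt equation, \emph{Discrete and Continuous Dynamical Systems}, \textbf{34} (2014), 4515--4535.

\bibitem{BM} R.\ Brunnhuber and S.\ Meyer, Optimal regularity and exponential stability for the Blackstock--Crighton equation in $L_p$-spaces with Dirichlet and Neumann boundary conditions, \emph{Journal of Evolution Equations}, \textbf{16} (2016), 945--981.

\bibitem{CEHS} G.\ Chen, F.\ A.\ El-Katri, Y.\ Hu and Y.\ Shen, Global solution and singularity formation for the supersonic expanding wave of compressible Euler equations with radial symmetry, arXiv:2404.07830.

\bibitem{CIP} W.\ Chen, R.\ Ikehata and A.\ Palmieri, Asymptotic behaviors for Blackstock's model of thermoviscous flow, arXiv:2104.09870.

\bibitem{Crighton} D.\ G.\ Crighton, Model equations of nonlinear acoustics, \emph{Annual Review of Fluid Mechanics}, \textbf{11} (1979), 11--33.

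\bibitem{DR} A.\ Dekkers and A.\ Rozanova-Pierrat, Cauchy problem for the Kuznetsov equation, \emph{Discrete and Continuous Dynamical Systems}, \textbf{39} (2019), 277--307.

\bibitem{Hormander} L.\ H\"ormander, \emph{Lectures on Nonlinear Hyperbolic Differential Equations}, Springer, Berlin, 1997.

\bibitem{JLS} J.\ Jang, J.\ Liu and M.\ Schrecker, On self-similar converging shock waves, arXiv:2310.18483.

\bibitem{John81} F.\ John, Blow-up for quasi-linear wave equations in three space dimensions, \emph{Communications on Pure and Applied Mathematics}, \textbf{34} (1981), 29--51.

\bibitem{John85} F.\ John, Blow-up of radial solutions of $u_{tt}=c^2(u_t)\Delta u$ in three space dimensions, \emph{Matem\'atica Aplicada e Computacional}, \textbf{4} (1985), 3--18.

\bibitem{JS} B.\ Jonov and T.\ C.\ Sideris, Global and almost global existence of small solutions to a dissipative wave equation in 3D with nearly null nonlinear terms, \emph{Communications on Pure and Applied Analysis}, \textbf{14} (2015), 1407--1442.

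\bibitem{KL} B.\ Kaltenbacher and I.\ Lasiecka, Global existence and exponential decay rates for the Westervelt equation, \emph{Discrete and Continuous Dynamical Systems Series S}, \textbf{2} (2009), 503--523.

\bibitem{KN} B.\ Kaltenbacher and V.\ Nikoli\'c, Parabolic approximation of quasilinear wave equations with applications in nonlinear acoustics, \emph{SIAM Journal on Mathematical Analysis}, \textbf{54} (2022), 1593--1622.

\bibitem{KT} B.\ Kaltenbacher and M.\ Thalhammer, Fundamental models in nonlinear acoustics part I. Analytical comparison, \emph{Mathematical Models and Methods in Applied Sciences}, \textbf{28} (2018), 2403--2455.

\bibitem{KSS} M.\ Keel, H.\ F.\ Smith and C.\ D.\ Sogge, Almost global existence for some semilinear wave equations, \emph{Journal d'Analyse Math\'ematique}, \textbf{87} (2002), 265--279.

\bibitem{Kidder} R.\ E.\ Kidder, Theory of homogeneous isentropic compression and its application to laser fusion, \emph{Nuclear Fusion}, \textbf{14} (1974), 53--60.

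\bibitem{KWYY} S.\ Klainerman, Q.\ Wang, S.\ Yang and P.\ Yu, Inevitable shock formation for 3-D compressible Euler flows, arXiv:2608.09843.

\bibitem{Lax} P.\ D.\ Lax, Development of singularities of solutions of nonlinear hyperbolic partial differential equations, \emph{Journal of Mathematical Physics}, \textbf{5} (1964), 611--613.

\bibitem{LiYu} T.-T.\ Li and W.-C.\ Yu, \emph{Boundary Value Problems for Quasilinear Hyperbolic Systems}, Duke University Mathematics Series V, Durham, 1985.

\bibitem{MRRS} F.\ Merle, P.\ Rapha\"el, I.\ Rodnianski and J.\ Szeftel, On the implosion of a compressible fluid II: Singularity formation, \emph{Annals of Mathematics}, \textbf{196} (2022), 779--889.

\bibitem{MS} J.\ Metcalfe and C.\ D.\ Sogge, Long-time existence of quasilinear wave equations exterior to star-shaped obstacles via energy methods, \emph{SIAM Journal on Mathematical Analysis}, \textbf{38} (2006), 188--209.

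\bibitem{MP} E.\ Mitidieri and S.\ I.\ Pohozaev, A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities, \emph{Proceedings of the Steklov Institute of Mathematics}, \textbf{234} (2001), 1--362.

\bibitem{Serre} D.\ Serre, Local existence for viscous system of conservation laws: $H^s$-data with $s>1+d/2$, \emph{Contemporary Mathematics}, \textbf{526} (2010), 339--358.
\end{thebibliography}
\end{document}
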